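\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\SP}{\operatorname{SP}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
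\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{motivatingquestion}[theorem]{Motivating Question}

\begin{document}

\title{Jumping loci near the boundary of the nef cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lehmann, Riedl, and Tanimoto bounded the codimension of a family of curves in terms of the jump in the Harder-Narasimhan slopes of a vector bundle along it, assuming that the curve class stays away from the boundary of the nef cone. We remove this assumption for all Mori dream spaces and all surfaces, which answers their question about Fano varieties. We also show that it cannot be removed in general: for $n\geq 3$ the bound fails on every blow-up of $\PP^n$ at very general points that is not a Mori dream space. Our bounds allow multiple covers, and their leading coefficients do not depend on the genus.
\end{abstract}

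\maketitle

\section{Introduction}

Let $\cE$ be a torsion-free sheaf on a smooth complex projective variety $X$. Theorems of Grauert-M\"ulich type (\cite{GM75}, \cite[Section 3.1]{HL97}, \cite{PRT20}, \cite{LRT23}) compare the Harder-Narasimhan filtration of $\cE$ with that of its restriction to a general curve. On special curves the slopes can jump, and Lehmann, Riedl, and Tanimoto \cite{LRT} proved that a large jump forces a large codimension. Their theorem requires the class of the curves to lie in a fixed cone interior to the nef cone of curves $\Nef_1(X)$. Already on $\PP^2\times\PP^2$ this excludes all curves of sufficiently unbalanced bidegree.

\begin{motivatingquestion}\label{ques}
Is the codimension of a jumping locus bounded below by a linear function of the jump, uniformly over all of $\Nef_1(X)$?
\end{motivatingquestion}

The necessity of the cone is left open in \cite[Section 1.1]{LRT}, and the case of Fano varieties is posed as \cite[Question 7.5]{LRT}. We show that the answer is yes for Mori dream spaces (in particular for Fano varieties) and for surfaces, and that it is no in general in every dimension $\geq 3$.

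\subsection{Main results}

We measure jumps as in \cite{LRT}.

\begin{definition}
For $\alpha\in\Nef_1(X)$, the \emph{slope panel} $\SP_{X,\alpha}(\cE)$ lists the slopes of the graded pieces of the $\alpha$-Harder-Narasimhan filtration in non-increasing order, each repeated according to its rank. On a curve $C$ we write $\SP_C$.

A \emph{family of genus $g$ curves} is a variety $W$ with a generically finite morphism $W\to\cM_{g,0}(X)$ that parametrizes non-constant maps from smooth curves. We freely replace $W$ by a smooth dense open subset. Let $U\to W$ be the universal curve and $ev:U\to X$ the evaluation map. The family is \emph{dominant with connected fibers} if $ev$ is dominant and its general fiber is connected. If $s:C\to X$ is a general member and $\alpha=s_*[C]$ is nef, the \emph{jump} of $\cE$ along $W$ is
\[
\mu=\Vert \SP_{X,\alpha}(\cE)-\SP_C((s^*\cE)_{tf})\Vert_{sup}.
\]
We write $\codim(W)$ for the codimension of the image of $W$ in any irreducible component of $\cM_{g,0}(X)$ containing it.
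\end{definition}

Fix a very ample divisor $H$, a genus $g$, and a closed cone $\mathcal C$ with $\mathcal C\setminus\{0\}$ in the interior of $\Nef_1(X)$. Then \cite[Theorems 1.3 and 6.9]{LRT} give increasing affine functions $S,L$, depending on $g$ and $\mathcal C$, such that
\begin{equation}\label{eq:LRT}
\codim(W)\geq\min\{S(\mu),L(H\cdot\alpha)\}
\end{equation}
whenever $W$ is dominant with connected fibers, $s$ is birational onto its image, and $\alpha\in\mathcal C$.

Let $n=\dim X$. For a non-zero nef class $\alpha$, let $\theta(\alpha)\in[0,1]$ be the largest $t$ such that $\alpha-t\frac{H\cdot\alpha}{H^n}H^{n-1}$ is nef. It vanishes exactly on the boundary of $\Nef_1(X)$ and has a positive lower bound on every cone $\mathcal C$ as above.

\begin{theorem}\label{theo:main}
Let $X$ be a smooth projective variety and let $\cE$ be a non-zero torsion-free sheaf on $X$. There is a constant $c>0$, depending only on $X$, $\cE$, and $H$, with the following property. Let $W$ be a family of curves of any genus $g$ and any class $\alpha$ which is dominant with connected fibers.
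\begin{enumerate}
\item If $X$ is a Mori dream space or a surface, then
\[
\mu\leq c\,(\codim(W)+g+1).
\]
\item For arbitrary $X$ we have $\theta(\alpha)\,\mu\leq c\,(\codim(W)+g+1)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (2) implies \eqref{eq:LRT}. It also removes the birationality assumption and makes the dependence on the genus and the cone explicit. Neither the term $\codim(W)$ nor the term $g$ can be replaced by a sublinear function; see Example \ref{exam:covers}. We retain the assumption of connected fibers, whose role is explained in \cite[Remark 1.5]{LRT}.
\end{remark}

Our second result shows that some hypothesis on $X$ is needed in part (1).

\begin{theorem}\label{theo:counter}
Let $n\geq 3$ and let $X$ be a blow-up of $\PP^n$ at very general points which is not a Mori dream space, for example the blow-up of $\PP^3$ at eight very general points. There are families $W$ of free rational curves on $X$ with $\codim(W)=n-2$ for which both the degree and the jump of $T_X$ are arbitrarily large. These families are dominant with connected fibers, their members are birational onto their images, and their classes lie in the interior of $\Nef_1(X)$.
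\end{theorem}

Thus \eqref{eq:LRT} becomes false if $\mathcal C$ is replaced by the interior of the nef cone. Among blow-ups of projective spaces at very general points, the conclusion of Theorem \ref{theo:main}.(1) holds precisely for the surfaces and the Mori dream spaces.

\subsection{Applications}

\subsubsection{Semistable bundles on surfaces}
Explicit bounds for rank $2$ bundles on $\PP^2$ are given in \cite[Section 8]{LRT}. We obtain one for every surface and every rank $r$ in terms of the discriminant $\Delta=2rc_2-(r-1)c_1^2$.

\begin{theorem}\label{theo:surface}
Let $W$ be a family of genus $g$ curves of class $\alpha$ on a smooth projective surface which is dominant with connected fibers. If $\cE$ is an $\alpha$-semistable vector bundle of rank $r$, then
\[
\mu\leq\frac{r-1}{2}+\max\left\{\frac{r-1}{2},\frac{\sqrt{(r-1)\Delta(\cE)}}{r}\right\}(\codim(W)+g).
\]
\end{theorem}

In rank $2$ the coefficient $\frac12\sqrt{\Delta(\cE)}$ is attained in every codimension; see Example \ref{exam:sharp}.

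\subsubsection{Fano varieties and non-free curves}
On a Fano variety, families that fail to be dominant with connected fibers are governed by accumulating maps (Definition \ref{defi:acc}). The next theorem answers \cite[Question 7.5]{LRT}. Recall that $s$ is \emph{$m$-free} if $\mu^{min}(s^*T_X)\geq 2g+m$.

\begin{theorem}\label{theo:fano}
Let $X$ be a smooth Fano variety and let $\cE$ be a non-zero torsion-free sheaf on $X$. There is a constant $c>0$ with the following property. Let $W$ be a family of curves of any genus $g$ and any nef class $\alpha$, whose general member meets the locus where $\cE$ is locally free. Then either
\begin{enumerate}
\item $\mu\leq c\,(\codim(W)+g+1)$, or
\item $ev$ factors rationally through an accumulating map.
\end{enumerate}
In particular, take $\cE=T_X$. If the general member of $W$ is not $m$-free and (2) does not hold, then $\mu^{min}_\alpha(T_X)\leq c\,(\codim(W)+g+1)+2g+m$.
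\end{theorem}

The last assertion extends the bound on non-free loci in \cite[Theorem 1.8]{LRT} to the whole nef cone.

\subsection{Strategy}

We keep the two-step outline of \cite{LRT}. A Grauert-M\"ulich theorem compares $s^*\cE$ with the slopes of $\cE$ on a birational model $\phi:X'\to X$, taken with respect to the class $\alpha'$ of the strict transforms. It then remains to bound the change in slopes between $X$ and $X'$ by $K_{X'/X}\cdot\alpha'$. In \cite{LRT} this rests on Grothendieck's boundedness lemma, which is not available at the boundary of the nef cone.

For Mori dream spaces we replace boundedness by a statement about curve classes: $\alpha'$ is the sum of a nef class pulled back from $X$ and a nef class of degree $O(K_{X'/X}\cdot\alpha')$. Dually, we need an Izumi inequality in which the degree of a divisor is measured against a boundary class. We prove it using multiplier ideals and a Wronskian argument. For surfaces we use instead the Bogomolov inequality and the Hodge index theorem.

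For Theorem \ref{theo:counter} we move the foliation by lines through a point using Cremona transformations. The resulting foliations occur in Harder-Narasimhan filtrations of $T_X$ and vanish to unbounded order along a fixed line. Meeting this line is a condition of codimension $n-2$.

\section{Background}

We work over $\mathbb C$. Throughout, $X$ is a smooth projective variety of dimension $n$ and $H$ is a very ample divisor on it. A curve class is nef if it has non-negative degree on every effective divisor. We fix a norm on $N^1(X)_{\mathbb R}$. In proofs, $c$ denotes a positive constant which depends only on the data fixed so far and may increase from line to line.

A \emph{model} is a birational morphism $\phi:X'\to X$ from a smooth projective variety. The pullback of a curve class is defined by $D\cdot\phi^*\alpha=\phi_*D\cdot\alpha$. We set $\cE'=(\phi^*\cE)_{tf}$. Saturated subsheaves $\cF\subset\cE$ correspond bijectively to saturated subsheaves $\cF'\subset\cE'$ with the same generic stalk, and $c_1(\cF')\cdot\phi^*\alpha=c_1(\cF)\cdot\alpha$.

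\subsection{Slope stability}

We refer to \cite{GKP16} for stability with respect to nef curve classes. Let $P_\alpha(\cE;j)$ be the sum of the first $j$ entries of $\SP_{X,\alpha}(\cE)$, and define $P_C$ similarly. This function of $j$ is concave, and it is affine between the ranks of consecutive terms of the Harder-Narasimhan filtration. A subsheaf $\cF\subset\cE$ of rank $j$ satisfies $c_1(\cF)\cdot\alpha\leq P_\alpha(\cE;j)$, with equality for the terms of the filtration.

Given $\cE$, we fix $a>0$ such that $\cE(aH)$ and $\cE^\vee(aH)$ are globally generated. Then $\cE$ is a quotient of a sum of copies of $\OO_X(-aH)$ and embeds in a sum of copies of $\OO_X(aH)$. Hence
\begin{equation}\label{eq:trivial}
\Vert\SP_{X,\alpha}(\cE)\Vert_{sup}\leq aH\cdot\alpha .
\end{equation}
The same bound holds for $\SP_C((s^*\cE)_{tf})$ if $s$ has class $\alpha$ and meets the locally free locus of $\cE$.

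\begin{lemma}\label{lemm:restrict}
Let $s:C\to X$ be a general member of a dominant family of class $\alpha$, and let $\cG$ be a torsion-free sheaf which is locally free along $s(C)$. Then $P_\alpha(\cG;j)\leq P_C(s^*\cG;j)$ for all $j$, with equality for $j=\rk\cG$.
\end{lemma}

\begin{proof}
Let $\cF$ be a term of rank $j$ in the $\alpha$-Harder-Narasimhan filtration. Where $\cG$ is locally free we have a map $\det\cF\to\bigwedge^j\cG$. Its pullback to $C$ is non-zero and factors through the determinant of a rank $j$ subbundle of $s^*\cG$. This proves the inequality for such $j$, and concavity gives the rest. For $j=\rk\cG$ both sides equal $c_1(\cG)\cdot\alpha$.
\end{proof}

\subsection{Log discrepancies and multiplier ideals}

For a prime divisor $E$ on a model $X'$, let $A(E)=1+\ord_E(K_{X'/X})$. The log canonical threshold of an effective divisor $G$ on $X$ is at least the inverse of its maximal multiplicity at a point \cite[Lemma 8.10]{Kollar97}. Therefore
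\begin{equation}\label{eq:izumi}
\ord_E(G)\leq (G\cdot H^{n-1})\,A(E).
\end{equation}

Suppose $\alpha'\in\Nef_1(X')$. We will always write
\[
\alpha=\phi_*\alpha',\qquad \delta=K_{X'/X}\cdot\alpha',\qquad e(G)=\sum_{E\ \phi\text{-exceptional}}\ord_E(G)\,E\cdot\alpha'.
\]
The strict transform of $G$ has $\alpha'$-degree $G\cdot\alpha-e(G)$. Every exceptional divisor appears in $K_{X'/X}$, so $\sum_E A(E)\,E\cdot\alpha'\leq2\delta$, where the sum is again over exceptional divisors. Thus for effective $G$,
\begin{equation}\label{eq:e}
e(G)\leq G\cdot\alpha\qquad\text{and}\qquad e(G)\leq 2\delta\,(G\cdot H^{n-1}).
\end{equation}

The multiplier ideal of an effective $\mathbb Q$-divisor $D$ satisfies $\ord_E\mathcal J(D)\geq\ord_E(D)-A(E)$ by definition. If $L$ is an integral divisor and $L-D$ is ample, then $\OO_X(K_X+L+nH)\otimes\mathcal J(D)$ is globally generated \cite[Proposition 9.4.26]{Laz04}.

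\subsection{Mori dream spaces}

We say that $X$ is a \emph{Mori dream space} if $\Pic(X)$ and the Cox ring of $X$ are finitely generated \cite{HK00}. Fano varieties are Mori dream spaces \cite[Corollary 1.3.2]{BCHM10}. Let $D_1,\dots,D_q$ be the components of the divisors of a finite set of homogeneous generators. We use only the following property:
\begin{itemize}
\item[$(*)$] For every line bundle $L$, the space $H^0(X,L)$ is spanned by sections whose divisors are supported on $D_1\cup\dots\cup D_q$.
\end{itemize}
In particular $\Nef_1(X)$ is a rational polyhedral cone.

\section{Divisors and curves on Mori dream spaces}

In this section we prove the decomposition of nef curve classes described in the introduction. Let $\KK=\mathbb C(X)$. Inequalities involving $\ord_E$ are asserted for all prime divisors $E$ on all models, with constants independent of $E$.

\subsection{A relative Izumi inequality}

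The first lemma holds for any $X$. Its proof is the classical induction behind the Wronskian criterion for linear independence.

\begin{lemma}\label{lemm:wronskian}
Let $\mathbb C\subset\KK_0\subset\KK$ be a subfield which is algebraically closed in $\KK$. Let $V\subset\KK$ be a finite-dimensional $\KK_0$-subspace and let $\lambda:V\to\KK_0$ be $\KK_0$-linear. There is a constant $c$ such that
\[
\ord_E\lambda(f)\geq\ord_E f-cA(E)\qquad\text{for all }f\in V.
\]
\end{lemma}

\begin{proof}
Call a map from a subset of $\KK$ to $\KK$ \emph{tame} if it satisfies such an inequality. Sums and compositions of tame maps are tame. Multiplication by a fixed element of $\KK$ is tame by \eqref{eq:izumi}.

Every $\mathbb C$-derivation $\partial$ of $\KK$ is tame. Indeed, $\partial$ is a section of $T_X(Z)$ for some effective divisor $Z$. On any model, Cramer's rule gives $\phi^*T_X\subset T_{X'}(K_{X'/X})$. So $\partial$ has a pole of order at most $\ord_E(Z)+A(E)-1$ along $E$. A regular vector field lowers $\ord_E$ by at most one, and the claim follows from \eqref{eq:izumi}.

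We now induct on $\dim V$, the case $V=0$ being trivial. After dividing by an element of $V$, we may assume that $V$ has a basis $f_1=1,f_2,\dots,f_t$. Let $\lambda_1,\dots,\lambda_t$ be the dual basis. If $\partial$ is a $\KK_0$-derivation of $\KK$, then $\dim\partial V<\dim V$. By induction $\nu\circ\partial$ is tame for every functional $\nu$ on $\partial V$. Since $\KK_0$ is algebraically closed in $\KK$, the common kernel of all these functionals $\nu\circ\partial$ is $\KK_0f_1$. Hence their span contains $\lambda_2,\dots,\lambda_t$, which are therefore tame. Finally $\lambda_1(f)=f-\sum_{i\geq2}\lambda_i(f)f_i$ is tame as well.
\end{proof}

\begin{lemma}\label{lemm:bounded}
Let $X$ be a Mori dream space. Fix an integral class $\gamma\in\Nef_1(X)$ and a number $p_0$. There is a constant $c$ such that for every effective divisor $G$ with $G\cdot\gamma\leq p_0$ there is an effective divisor $G_0$ with
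\[
G_0\cdot\gamma=0,\qquad\Vert G-G_0\Vert\leq c,\qquad\ord_E(G)\leq\ord_E(G_0)+cA(E).
\]
\end{lemma}

\begin{proof}
Call a divisor \emph{null} if each of its components has $\gamma$-degree zero. Let $\KK_0\subset\KK$ be the ring of functions whose polar divisor is null. The divisor of zeros of a non-zero $f\in\KK_0$ is effective of $\gamma$-degree zero, hence null. So $\KK_0$ is a field. It is algebraically closed in $\KK$, because a root of a monic polynomial has poles only where the coefficients do.

We first make finitely many choices independent of $G$. Let $\Sigma$ be the finite set of effective divisors of $\gamma$-degree at most $p_0$ which are supported on the non-null $D_i$. Fix $S\in\Sigma$. For each $S'\in\Sigma$ for which it is possible, choose a function $f_{S'}\neq 0$ such that
\[
R_{S'}:=\dv(f_{S'})-(S'-S)
\]
is null. Let $V_S$ be the $\KK_0$-span of these functions. Choose a basis $f_1,\dots,f_t$ of $V_S$ and write $f_{S'}=\sum_iu_{S',i}f_i$. Finally choose an effective null divisor $B_S$ with $\dv(u_{S',i})+B_S\geq R_{S'}$ whenever $u_{S',i}\neq0$.

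Now let $G$ be given. By $(*)$ we can write $G=S+N+\dv(f)$ with $S\in\Sigma$ and $N$ effective and null. Again by $(*)$ we have $f=\sum_\nu h_\nu$, where
\[
S+N+\dv(h_\nu)=S_\nu+N_\nu
\]
with $S_\nu\in\Sigma$ and $N_\nu$ effective and null. In particular $f_{S_\nu}$ is defined. The function $b_\nu=h_\nu/f_{S_\nu}$ has divisor $N_\nu-N-R_{S_\nu}$, so it lies in $\KK_0$. Thus $f\in V_S$, with coordinates $c_i=\sum_\nu b_\nu u_{S_\nu,i}$. By the choice of $B_S$, every term of this sum lies in $H^0(X,\OO_X(N+B_S))$.

Choose $i$ with $c_i\neq0$ and set $G_0=N+B_S+\dv(c_i)$. This divisor is effective of $\gamma$-degree zero. The class of $G-G_0\sim S-B_S$ lies in a finite set. Moreover
\[
\ord_E(G)-\ord_E(G_0)\leq\ord_E(S)+\ord_Ef-\ord_Ec_i\leq cA(E)
\]
by \eqref{eq:izumi} and Lemma \ref{lemm:wronskian}.
\end{proof}

To remove the bound on $G\cdot\gamma$ we use multiplier ideals, in the manner of Demailly's approximation theorem \cite{Dem92}.

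\begin{proposition}\label{prop:izumi}
Let $X$ be a Mori dream space and fix an integral class $\gamma\in\Nef_1(X)$. There is a constant $c$ such that for every effective divisor $G$, with $p=G\cdot\gamma$, there is an effective divisor $G_0$ with
\[
G_0\cdot\gamma=0,\qquad\Vert G-G_0\Vert\leq cp,\qquad\ord_E(G)\leq\ord_E(G_0)+cpA(E).
\]
\end{proposition}

\begin{proof}
If $p=0$ take $G_0=G$. Otherwise $p$ is a positive integer. Rounding the class of $\frac1pG$ to a lattice point and adding a fixed multiple of $H$, we find an integral divisor $L$ such that $L-\frac1pG$ is ample and has norm at most $c$. The sheaf $\OO_X(K_X+L+nH)\otimes\mathcal J(\frac1pG)$ has a non-zero section. Its divisor $G_1\in|K_X+L+nH|$ satisfies
\[
\Vert G_1-\tfrac1pG\Vert\leq c,\qquad\ord_E(G_1)\geq\tfrac1p\ord_E(G)-A(E).
\]
In particular $G_1\cdot\gamma$ is bounded independently of $G$. Apply Lemma \ref{lemm:bounded} to $G_1$ and multiply the resulting divisor by $p$.
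\end{proof}

\subsection{Decomposing nef curve classes}

\begin{theorem}\label{theo:decomp}
Let $X$ be a Mori dream space. There is a constant $c$ with the following property. For every model $\phi:X'\to X$ and every $\alpha'\in\Nef_1(X')$ there is a class $\beta\in N_1(X)_{\mathbb R}$ such that
\begin{enumerate}
\item $\beta$ and $\alpha-\beta$ are nef,
\item $H\cdot\beta\leq c\delta$, and
\item $e(G)\leq G\cdot\beta$ for every effective divisor $G$ on $X$.
\end{enumerate}
\end{theorem}

Condition (3) says exactly that $\alpha'-\phi^*(\alpha-\beta)$ is nef.

\begin{proof}
Let $\gamma_1,\dots,\gamma_m$ be integral generators of $\Nef_1(X)$ and write $\alpha=\sum a_i\gamma_i$ with $a_i\geq0$. For $I\subset\{1,\dots,m\}$ set
\[
\gamma_I=\sum_{i\in I}\gamma_i,\qquad\beta_I=\sum_{i\notin I}a_i\gamma_i,\qquad t_I=\delta+\sum_{i\notin I}a_i.
\]
Given an effective $G$, apply Proposition \ref{prop:izumi} with $\gamma=\gamma_I$ and $p=G\cdot\gamma_I$. The resulting $G_0$ has degree zero on each $\gamma_i$ with $i\in I$. So \eqref{eq:e} gives $e(G_0)\leq G_0\cdot\alpha=G_0\cdot\beta_I$, and
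\[
e(G)\leq e(G_0)+2cp\delta\leq G\cdot\beta_I+(G_0-G)\cdot\beta_I+2cp\delta.
\]
Since $\Vert G-G_0\Vert\leq cp$ and there are finitely many $I$, there is a constant $c_0$ depending only on $X$ and the $\gamma_i$ such that
\begin{equation}\label{eq:scale}
e(G)\leq G\cdot(\beta_I+c_0t_I\gamma_I)\qquad\text{for all $I$ and all effective $G$.}
\end{equation}

It remains to choose $I$. Start with $I=\{1,\dots,m\}$, so that $t_I=\delta$. As long as some $i\in I$ has $a_i<c_0t_I$, remove it from $I$. Each removal multiplies $t_I$ by at most $1+c_0$. We end with a possibly empty set $I$ such that $t_I\leq(1+c_0)^m\delta$ and $a_i\geq c_0t_I$ for all $i\in I$. The class $\beta=\beta_I+c_0t_I\gamma_I$ then satisfies (1) and (2), and (3) is \eqref{eq:scale}.
\end{proof}

\section{Uniform bounds on the birational change of slopes}

The goal of this section is the following strengthening of \cite[Theorem 5.10]{LRT}.

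\begin{theorem}\label{theo:birational}
Let $\cE$ be a non-zero torsion-free sheaf on $X$. There is a constant $c$ such that for every model $\phi:X'\to X$ and every $\alpha'\in\Nef_1(X')$ with $\alpha=\phi_*\alpha'\neq0$,
\[
\theta(\alpha)\,\Vert\SP_{X,\alpha}(\cE)-\SP_{X',\alpha'}(\cE')\Vert_{sup}\leq c\,K_{X'/X}\cdot\alpha'.
\]
If $X$ is a Mori dream space or a surface, the same holds without the factor $\theta(\alpha)$.
\end{theorem}

The proof occupies the rest of the section. Write $P(j)=P_\alpha(\cE;j)$ and $P'(j)=P_{\alpha'}(\cE';j)$. The slope panels consist of the successive differences of these functions, so it suffices to bound $|P'(j)-P(j)|$.

\subsection{Reduction to an estimate for subsheaves}

We claim that $P'(j)\geq P(j)-c\delta$ on any $X$. For a torsion-free sheaf $\cQ$, the image of $\bigwedge^{\rk\cQ}\cQ\to\det\cQ$ is $\mathfrak a_{\cQ}\otimes\det\cQ$ for an ideal $\mathfrak a_{\cQ}$ cosupported in codimension $\geq2$. Pulling back this map shows that
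\[
c_1((\phi^*\cQ)_{tf})=\phi^*c_1(\cQ)-\sum_E\ord_E(\mathfrak a_{\cQ})E.
\]
Fix an effective divisor $Z$ with $\OO_X(-Z)\subset\mathfrak a_{\cE}$. For a saturated $\cF\subset\cE$ we have $\cE'/\cF'=(\phi^*(\cE/\cF))_{tf}$. Applying the formula to $\cE$ and $\cE/\cF$, and then \eqref{eq:e}, we get
\[
c_1(\cF')\cdot\alpha'\geq c_1(\cF)\cdot\alpha-e(Z)\geq c_1(\cF)\cdot\alpha-c\delta.
\]
The claim follows by taking $\cF$ in the Harder-Narasimhan filtration of $\cE$ and using the concavity of $P'$.

For the opposite inequality, by the concavity of $P$ it suffices to prove
\begin{equation}\label{eq:goal}
c_1(\cF')\cdot\alpha'\leq P(j)+c\delta
\end{equation}
for all saturated $\cF'\subset\cE'$ of rank $j\geq 1$. For arbitrary $X$ we may assume $\theta(\alpha)>0$, and we need \eqref{eq:goal} only with $c\delta/\theta(\alpha)$ in place of $c\delta$.

Recall that $\cE$ embeds in a sum of copies of $\OO_X(aH)$. Some coordinate projection $\cF\to\OO_X(aH)^{\oplus j}$ is generically an isomorphism. Its determinant vanishes on an effective divisor
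\[
G_{\cF}\sim jaH-c_1(\cF).
\]
The determinant of the induced map $\cF'\to\phi^*\OO_X(aH)^{\oplus j}$ vanishes on the strict transform of $G_{\cF}$ plus an effective exceptional divisor. Therefore
\begin{equation}\label{eq:GF}
c_1(\cF')\cdot\alpha'\leq jaH\cdot\alpha-G_{\cF}\cdot\alpha+e(G_{\cF}).
\end{equation}

\subsection{Arbitrary varieties}

By \eqref{eq:e} and the definition of $\theta$, every effective $G$ satisfies $e(G)\leq\tau\,G\cdot\alpha$, where
\[
\tau=\min\left\{1,\frac{2\delta H^n}{\theta(\alpha)\,H\cdot\alpha}\right\}.
\]
Then \eqref{eq:GF} and \eqref{eq:trivial} give
\[
c_1(\cF')\cdot\alpha'\leq(1-\tau)\,c_1(\cF)\cdot\alpha+\tau jaH\cdot\alpha\leq P(j)+2\tau jaH\cdot\alpha\leq P(j)+\frac{c\delta}{\theta(\alpha)}.
\]
This proves the first statement of Theorem \ref{theo:birational}.

\subsection{Mori dream spaces}

Fix $j$. For each saturated $\cF\subset\cE$ of rank $j$, use $(*)$ to choose $v(\cF)\in\mathbb Z_{\geq0}^q$ with $G_{\cF}\sim\sum v_i(\cF)D_i$. By Dickson's lemma the set of these vectors has finitely many minimal elements, say $v(\cF_1),\dots,v(\cF_t)$. (Compare the finiteness result \cite[Lemma 3.3.3]{Neumann09}.) So for every $\cF$ there is an $l$ such that $G_{\cF}-G_{\cF_l}$ is linearly equivalent to an effective divisor.

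Take $\beta$ as in Theorem \ref{theo:decomp}. Using \eqref{eq:GF} and the nefness of $\alpha-\beta$, we find
\begin{align*}
c_1(\cF')\cdot\alpha'&\leq jaH\cdot\alpha-G_{\cF}\cdot(\alpha-\beta)\\
&\leq jaH\cdot\alpha-G_{\cF_l}\cdot(\alpha-\beta)\\
&=c_1(\cF_l)\cdot\alpha+G_{\cF_l}\cdot\beta.
\end{align*}
The first term is at most $P(j)$. The second is at most $cH\cdot\beta$, since $\beta$ is nef and there are finitely many $\cF_l$. This proves \eqref{eq:goal}.

\subsection{Surfaces}

Let $X$ be a surface. As in \cite[Theorem 8.8]{LRT}, factor $\phi$ into point blow-ups and let $E_\nu$ be the total transforms of the exceptional curves. Write $\alpha'=\phi^*\alpha-\sum a_\nu E_\nu$ and $\sigma=(\sum a_\nu^2)^{1/2}$. Since $\alpha'$ is nef,
\[
a_\nu\geq0,\qquad\sigma\leq\sum a_\nu=\delta,\qquad\sigma^2\leq\alpha^2.
\]

For a torsion-free sheaf $\cG$ set $\overline\Delta(\cG)=\Delta(\cG)/\rk\cG=c_1(\cG)^2/\rk\cG-2\operatorname{ch}_2(\cG)$. The Bogomolov inequality states that $\overline\Delta(\cG)\geq0$ if $\cG$ is semistable with respect to a non-zero nef class \cite[Section 5]{GKP16}. Suppose $\cG$ has a filtration with torsion-free graded pieces $\cG_i$ of ranks $r_i$. Additivity of $\operatorname{ch}_2$ gives
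\begin{equation}\label{eq:disc}
\sum_i\overline\Delta(\cG_i)=\overline\Delta(\cG)+\sum_ir_i\xi_i^2,\qquad\text{where }\ \xi_i=\frac{c_1(\cG_i)}{r_i}-\frac{c_1(\cG)}{\rk\cG}.
\end{equation}
We combine this with the Hodge index theorem and summation by parts, in the spirit of \cite{Langer04}.

\begin{lemma}\label{lemm:surface}
Let $\cG$ be a $\phi^*\alpha$-semistable torsion-free sheaf on $X'$. Let $\cG_i$ be its $\alpha'$-Harder-Narasimhan factors, of ranks $r_i$, and set $x_i=\mu_{\alpha'}(\cG_i)-\mu_{\alpha'}(\cG)$. Then $\sum r_ix_i^2\leq\sigma^2\,\overline\Delta(\cG)$.
\end{lemma}

\begin{proof}
If $\sigma=0$ then $\alpha'=\phi^*\alpha$ and there is nothing to prove. Otherwise write $\xi_i=\phi^*\eta_i+\sum_\nu b_{i\nu}E_\nu$ and $y_i=\eta_i\cdot\alpha$, so that $x_i-y_i=\sum_\nu a_\nu b_{i\nu}$. The Hodge index theorem gives $\eta_i^2\leq y_i^2/\alpha^2\leq y_i^2/\sigma^2$. The Cauchy-Schwarz inequality gives $\sum_\nu b_{i\nu}^2\geq(x_i-y_i)^2/\sigma^2$. Hence $\sigma^2\xi_i^2\leq2x_iy_i-x_i^2$.

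By semistability the partial sums $Y_i=\sum_{l\leq i}r_ly_l$ are non-positive, and the last one is zero. As the $x_i$ decrease, $\sum r_ix_iy_i=\sum(x_i-x_{i+1})Y_i\leq0$. Now \eqref{eq:disc} and the Bogomolov inequality give $0\leq\sigma^2\overline\Delta(\cG)-\sum r_ix_i^2$.
\end{proof}

We can now prove \eqref{eq:goal} for surfaces. We may assume $\sigma>0$, so that $\alpha^2>0$. Since $\cE'\subset\phi^*(\cE^{\vee\vee})$ and $\cE^{\vee\vee}$ has the same slope panels as $\cE$, we may also assume that $\cE$ is locally free. We will use the inequality
\begin{equation}\label{eq:hodge}
(\alpha\cdot H)\,\eta^2\leq2(\eta\cdot\alpha)(\eta\cdot H)\qquad\text{for all }\eta\in N^1(X)_{\mathbb R}.
\end{equation}
To check it, rescale so that $\alpha^2=H^2=1$, and put $u=\alpha\cdot H\geq1$, $x=\eta\cdot\alpha$, $y=\eta\cdot H$. If $u=1$ then $\alpha=H$ and $\eta^2\leq x^2$. If $u>1$, projecting $\eta$ to the span of the orthogonal classes $\alpha\pm H$ gives
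\[
\eta^2\leq\frac{(x+y)^2}{2(u+1)}-\frac{(x-y)^2}{2(u-1)}\leq\frac{2xy}{u}.
\]

Let $\cG_i$ be the $\alpha$-Harder-Narasimhan factors of $\cE$, of ranks $r_i$. Set $r=\rk\cE$ and $\eta_i=c_1(\cG_i)/r_i-c_1(\cE)/r$. By \eqref{eq:trivial} the decreasing sequence $\eta_i\cdot\alpha$ has total variation at most $2aH\cdot\alpha$. The partial sums of $r_i\eta_i\cdot H$ are at most $2raH^2$, and the full sum is zero. So \eqref{eq:hodge} and summation by parts give
\[
\sum r_i\eta_i^2\leq8ra^2H^2.
\]

The corresponding filtration of $\phi^*\cE$ by saturated subsheaves has $\phi^*\alpha$-semistable graded pieces $\cG_i'$. Its classes $\xi_i$ have the form $\phi^*\eta_i+\sum_\nu b_{i\nu}E_\nu$. By \eqref{eq:disc},
\[
\sum_i\overline\Delta(\cG_i')+\sum_{i,\nu}r_ib_{i\nu}^2=\overline\Delta(\cE)+\sum_ir_i\eta_i^2\leq c.
\]
All terms on the left are non-negative, so each is bounded. The Cauchy-Schwarz inequality gives $\mu_{\alpha'}(\cG_i')\leq\mu_\alpha(\cG_i)+c\delta$. Lemma \ref{lemm:surface} then gives $\mu^{max}_{\alpha'}(\cG_i')\leq\mu_\alpha(\cG_i)+c\delta$.

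A subsheaf $\cF'\subset\phi^*\cE$ of rank $j$ inherits a filtration whose pieces are subsheaves of the $\cG_i'$, of ranks $j_i\leq r_i$ with $\sum j_i=j$. Thus
\[
c_1(\cF')\cdot\alpha'\leq\sum_ij_i\,(\mu_\alpha(\cG_i)+c\delta)\leq P(j)+jc\delta.
\]
This completes the proof of Theorem \ref{theo:birational}. \qed

\section{Jumping loci of dominant families}

For a family $W$ of genus $g$ curves of class $\alpha$, define
\[
k_X(W)=-K_X\cdot\alpha+n+2g-3-\dim W.
\]
Every component of $\cM_{g,0}(X)$ of class $\alpha$ has dimension at least $-K_X\cdot\alpha+(n-3)(1-g)$. Hence
\begin{equation}\label{eq:codim}
k_X(W)\leq\codim(W)+(n-1)g.
\end{equation}
A rational map from $U$ to a projective variety is defined outside codimension two, so it becomes a morphism after shrinking $W$. In particular a dominant family lifts to every model $X'$. The lifted curves $s':C\to X'$ have a nef class $\alpha'$, and $k_{X'}(W)=k_X(W)-\delta$.

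\subsection{A Grauert-M\"ulich theorem in arbitrary genus}

The following elementary estimate takes the place of the bounds on syzygy bundles and on the torsion of the normal sheaf used in \cite[Section 6]{LRT}.

\begin{lemma}\label{lemm:kernel}
Let $s:C\to X$ be a general member of a dominant family $W$, and let $\cK$ be the kernel of $T_U|_C\to s^*T_X$. Set $k=k_X(W)$. Then $k\geq0$, and every non-zero quotient bundle of $\cK$ has slope at least $-k-1$.
\end{lemma}

\begin{proof}
Let $N_s=s^*T_X/T_C$. Counting its torsion, this sheaf has degree $-K_X\cdot\alpha+2g-2$. Let $V$ be the tangent space of $W$ at $s$. Since $W\to\cM_{g,0}(X)$ is generically finite, it is generically unramified, so $V\to H^0(C,N_s)$ is injective. The snake lemma identifies $\cK$ with the kernel of $V\otimes\OO_C\to N_s$. Thus $H^0(C,\cK)=0$. By dominance the cokernel of this map is torsion. So $\rk\cK=\dim W-n+1$ and $\deg\cK\geq-\deg N_s$, which gives
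\[
\deg\cK+\rk\cK\geq-k.
\]

A subsheaf $\cK_1\subset\cK$ of rank $\rho$ embeds in $\OO_C^{\oplus\rho}$ by a coordinate projection. As $H^0(C,\cK_1)=0$, the space $\mathbb C^\rho$ injects into the sections of the torsion sheaf $\OO_C^{\oplus\rho}/\cK_1$. Hence $\deg\cK_1+\rk\cK_1\leq0$. Taking $\cK_1=\cK$ shows $k\geq0$. Subtracting shows that $\cQ=\cK/\cK_1$ satisfies $\deg\cQ+\rk\cQ\geq-k$, which gives the slope bound.
\end{proof}

The descent argument in the next proof is the standard one (see \cite[Section 3.1]{HL97}, \cite{PRT20}, \cite{LRT23}).

\begin{theorem}\label{theo:gm}
Let $\cE$ be a torsion-free sheaf of rank $r\geq1$ and let $W$ be dominant with connected fibers. There is a model $X'$ such that $0\leq\delta\leq k_X(W)$ and
\[
\Vert\SP_{X',\alpha'}(\cE')-\SP_C((s^*\cE)_{tf})\Vert_{sup}\leq\frac{r-1}{2}\,\bigl(k_X(W)-\delta+1\bigr).
\]
\end{theorem}

\begin{proof}
The integers $k_{X'}(W)$ are non-negative by Lemma \ref{lemm:kernel}, and they do not increase on passing to higher models. Choose $X'$ on which the minimum $k'=k_X(W)-\delta$ is attained. We may replace $X'$ by any higher model without changing $k'$. In particular we may assume that $\cE'$ is locally free, so that $(s^*\cE)_{tf}=s'^*\cE'$.

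After shrinking $W$, the Harder-Narasimhan filtrations on the fibers form a filtration of $\cE'_U$, the pullback of $\cE'$ to $U$, by subbundles \cite[Theorem 2.3.2]{HL97}. Let $\mathcal A$ be a term at which the slope drops by more than $k'+1$, and let $\mathcal B=\cE'_U/\mathcal A$. Then $\mathcal A$ defines a morphism over $X'$ from $U$ to a Grassmann bundle of $\cE'$. Along $C$, its differential maps $\cK=\ker(T_U|_C\to s'^*T_{X'})$ to $(\mathcal A^\vee\otimes\mathcal B)|_C$. This bundle has maximal slope
\[
\mu^{max}(\mathcal B|_C)-\mu^{min}(\mathcal A|_C)<-k'-1,
\]
so the map vanishes by Lemma \ref{lemm:kernel}. The general fiber of $U\to X'$ is smooth and connected, so the morphism is constant on it. It therefore factors through a rational section of the Grassmann bundle. After passing to a higher model and shrinking $W$, every such $\mathcal A$ is the pullback of a subbundle of $\cE'$.

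These subbundles filter $\cE'$. Let $\cG$ be a graded piece, and write $\SP_C(s'^*\cG)=(x_1,\dots,x_\rho)$ and $\SP_{X',\alpha'}(\cG)=(y_1,\dots,y_\rho)$. By construction $x_i-x_{i+1}\leq k'+1$. By Lemma \ref{lemm:restrict},
\[
\frac{x_j+\dots+x_\rho}{\rho-j+1}\leq\frac{y_j+\dots+y_\rho}{\rho-j+1}\leq y_j\leq\frac{y_1+\dots+y_j}{j}\leq\frac{x_1+\dots+x_j}{j}.
\]
Hence $|y_j-x_j|\leq\frac{\rho-1}{2}(k'+1)$ and $x_\rho\leq y_j\leq x_1$. The latter inequalities show that $\SP_{X',\alpha'}(\cE')$ is the concatenation of the panels of the graded pieces, just as $\SP_C(s'^*\cE')$ is. The theorem follows.
\end{proof}

\subsection{Codimension bounds}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Take the model of Theorem \ref{theo:gm} and put $k=k_X(W)$. The triangle inequality gives
\begin{equation}\label{eq:triangle}
\mu\leq\frac{r-1}{2}(k-\delta+1)+\Vert\SP_{X,\alpha}(\cE)-\SP_{X',\alpha'}(\cE')\Vert_{sup}.
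\end{equation}
We have $0\leq\delta\leq k$ and $\theta(\alpha)\leq1$. So Theorem \ref{theo:birational} gives $\mu\leq c(k+1)$ in case (1) and $\theta(\alpha)\mu\leq c(k+1)$ in case (2). We conclude by \eqref{eq:codim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:surface}]
The $r$ entries of $\SP_{X',\alpha'}(\phi^*\cE)-\SP_{X,\alpha}(\cE)$ sum to zero. By Lemma \ref{lemm:surface} the sum of their squares is at most $\delta^2\Delta(\cE)/r$. So the square of each entry is at most $\frac{r-1}{r}\cdot\delta^2\Delta(\cE)/r$. Now apply \eqref{eq:triangle} and \eqref{eq:codim}.
\end{proof}

We end this section with two examples on the sharpness of these bounds.

\begin{example}\label{exam:covers}
Let $\cE=T_{\PP^2}$ and $d\geq\max\{3,g+1\}$. Let $W$ parametrize the simply branched covers of lines of degree $d$ and genus $g$. It is irreducible of dimension $2d+2g$. The evaluation map is $\mathrm{PGL}_3$-equivariant and the stabilizer of a point of $\PP^2$ is connected, so the fibers are connected. For a general member, $s^*\OO(1)$ is non-special. Hence $H^1(C,s^*T_{\PP^2})=0$, and $W$ lies in a unique component, of dimension $3d+g-1$. Since $s^*T_{\PP^2}=s^*\OO(2)\oplus s^*\OO(1)$, we find
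\[
\mu=\frac d2=\frac12\,(\codim(W)+g+1).
\]
\end{example}

\begin{example}\label{exam:sharp}
This is a variant of \cite[Example 8.6]{LRT}. Let $Z\subset\PP^2$ be defined by $(x^d,y^d)$. The Serre construction gives a semistable bundle $\cE$ with $\Delta(\cE)=4d^2$ and an exact sequence $0\to\OO\to\cE\to\mathcal I_Z\to0$. Let $W$ parametrize the normalizations of general curves of degree $k+1$ with a $k$-fold point at the support of $Z$. These curves are rational and move in a linear system of dimension $2k+2$. So $W$ is dominant with connected fibers and $\codim(W)=k$. The section of $s^*\cE$ vanishes on a divisor of degree $dk$. Thus $\mu=dk=\frac12\sqrt{\Delta(\cE)}\,\codim(W)$, while Theorem \ref{theo:surface} gives $\mu\leq dk+\frac12$.
\end{example}

\section{Fano varieties}

\begin{definition}[\cite{LRT}]\label{defi:acc}
For a big and nef divisor $L$ on a smooth projective variety $Y$, the Fujita invariant $a(Y,L)$ is the least $t$ such that $K_Y+tL$ is pseudo-effective. Let $X$ be Fano. A morphism $f:Y\to X$ is an \emph{accumulating map} if it is generically finite onto its image, is not a birational morphism onto $X$, and satisfies $a(Y,-f^*K_X)\geq1$.
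\end{definition}

By \cite[Theorem 1.3]{HanLi20}, the Fujita invariants of big and nef Cartier divisors on smooth projective varieties of dimension at most $n$ take only finitely many values $\geq\frac12$. So there is an $\epsilon>0$, depending only on $n$, such that none of them lies in $(1-\epsilon,1)$. We use this gap as in \cite{LRT23} and \cite[Section 7]{LRT}.

\begin{proof}[Proof of Theorem \ref{theo:fano}]
If $W$ is dominant with connected fibers, apply Theorem \ref{theo:main}.(1). Otherwise consider the algebraic closure in $\mathbb C(U)$ of the function field of $\overline{ev(U)}$. Let $Y$ be a smooth projective model of this field admitting a morphism $f:Y\to X$. Then $f$ is generically finite onto its image and is not birational onto $X$. After shrinking, $W$ lifts to a dominant family on $Y$ of some class $\alpha_Y$.

If $f$ is not accumulating, then $K_Y-(1-\epsilon)f^*K_X$ is pseudo-effective. Since $\alpha_Y$ is nef and $k_Y(W)\geq0$ by Lemma \ref{lemm:kernel},
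\[
k_X(W)\geq k_X(W)-k_Y(W)\geq(K_Y-f^*K_X)\cdot\alpha_Y\geq\epsilon\,(-K_X\cdot\alpha).
\]
On the other hand $\mu\leq2aH\cdot\alpha\leq c\,(-K_X\cdot\alpha)$ by \eqref{eq:trivial}. Together with \eqref{eq:codim} this gives (1).

For the last assertion, note that the jump of $T_X$ is at least $\mu_\alpha^{min}(T_X)-\mu^{min}(s^*T_X)$.
\end{proof}

\section{Blow-ups of projective space}

Let $n\geq3$ and let $X$ be the blow-up of $\PP^n$ at very general points $p_1,\dots,p_m$. By \cite{Mukai04} and \cite[Theorem 1.3]{CT06}, $X$ fails to be a Mori dream space exactly when
\[
\text{(A) }\ m\geq n+5,\qquad\text{or}\qquad\text{(B) }\ m=n+4\text{ and }n\geq5.
\]
We assume that one of these holds. Let $h$ be the hyperplane class and $E_1,\dots,E_m$ the exceptional divisors. Let $\ell\subset X$ be the strict transform of the line through $p_5$ and $p_6$.

\subsection{Cremona transforms of a foliation}

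We use the Cremona action, a well-known source of counterexamples (see for instance \cite{Mukai04,LO16}). Give $\Pic(X)$ the bilinear form for which $h,E_1,\dots,E_m$ are orthogonal, $(h,h)=n-1$, and $(E_i,E_i)=-1$. For a set $I$ of $n+1$ indices, the class $\rho_I=h-\sum_{i\in I}E_i$ has square $-2$. It defines a reflection $D\mapsto D+(D,\rho_I)\rho_I$.

The standard Cremona transformation centered at $\{p_i\}_{i\in I}$ induces an isomorphism in codimension one from $X$ to the blow-up of another very general configuration. In the standard bases, its pullback map is this reflection. Consequently every element of the group generated by these reflections is the pullback under an isomorphism in codimension one $X\dashrightarrow X^+$, where $X^+$ is again a blow-up of $\PP^n$ at $m$ distinct points (\cite[Chapter VI]{DO88}, \cite{Mukai04}).

\begin{lemma}\label{lemm:foliation}
For every integer $v\geq 0$ there are a saturated invertible subsheaf $\cL\subset T_X$ and a dominant family of smooth rational curves $\Gamma$ disjoint from $\ell$ such that
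\begin{enumerate}
\item $\cL\subset\mathcal I_\ell^{\,v}\cdot T_X$, and
\item $\cL$ is a subbundle along $\Gamma$, with $\cL\cdot\Gamma=2$ and $(T_X/\cL)|_\Gamma\cong\OO_\Gamma^{\oplus n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a blow-up $X^+$ as above, projection from the first point is a morphism $X^+\to\PP^{n-1}$. Its fibers are tangent to a section of $T_{\PP^n}(-1)$ which vanishes only at that point. The lift of this section to $X^+$ has a simple zero along $E_1$ and simple poles along the other $E_i$. So the relative tangent sheaf is a saturated invertible subsheaf of $T_{X^+}$ of class
\[
T=h+E_1-E_2-\dots-E_m.
\]
An isomorphism in codimension one $f:X\dashrightarrow X^+$ transports it to a saturated invertible subsheaf $\cL\subset T_X$ of class $f^*T$. A general fiber of the projection avoids any given subset of codimension two. It therefore corresponds to a curve $\Gamma\subset X$ which is disjoint from $\ell$ and satisfies (2).

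We show that $\cL\cdot\ell$ can be made arbitrarily large. Define classes $\rho,\rho'$ as follows.
\begin{itemize}
\item In case (A), let $J=\{9,\dots,n+5\}$, which is empty if $n=3$. Set $\rho=\rho_{\{1,2,3,4\}\cup J}$ and $\rho'=\rho_{\{5,6,7,8\}\cup J}$.
\item In case (B), let $I_1,I_2,I_3$ be the complements of $\{1,2,3\}$, $\{4,5,6\}$, $\{7,8,9\}$. The three classes $\rho_{I_i}$ have pairwise products $1$. Set $\rho=\rho_{I_1}$ and $\rho'=\rho_{I_2}+\rho_{I_3}$. Note that $\rho'$ is the reflection of $\rho_{I_3}$ in $\rho_{I_2}$.
\end{itemize}
In both cases the reflections in $\rho$ and $\rho'$ belong to our group and $(\rho,\rho')=2$. The class $Q=\rho+\rho'$ is orthogonal to $\rho$ and $\rho'$. Since $(T,\rho_I)$ equals $0$ if $1\in I$ and $-2$ otherwise, we have $(T,Q)=-2$.

Let $w$ be the reflection in $\rho$ followed by the reflection in $\rho'$. Then $w(D)=D-(D,Q)\rho+(D,Q+\rho)Q$, and induction gives
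\[
w^t(T)=T+2t\rho+\bigl(t\,(T,\rho)-2t^2\bigr)Q.
\]
In case (A) we have $Q\cdot\ell=0$ and $\rho\cdot\ell=1$. In case (B) we have $Q\cdot\ell=-1$. Either way $w^t(T)\cdot\ell\to+\infty$ as $t\to\infty$. So we can arrange that $\cL\cdot\ell\geq v+2$.

Let $u$ be the largest integer with $\cL\subset\mathcal I_\ell^{\,u}\cdot T_X$. We obtain a non-zero map
\[
\cL|_\ell\to T_X|_\ell\otimes\operatorname{Sym}^uN_{\ell/X}^\vee.
\]
Here $N_{\ell/X}=\OO(-1)^{\oplus n-1}$ and $T_X|_\ell=\OO(2)\oplus\OO(-1)^{\oplus n-1}$. Hence $\cL\cdot\ell\leq u+2$, and $u\geq v$.
\end{proof}

\subsection{Unbounded jumps in bounded codimension}

\begin{proof}[Proof of Theorem \ref{theo:counter}]
Fix $v$ and take $\cL$ and $\Gamma$ as in Lemma \ref{lemm:foliation}. Let $\gamma$ be the class of $\Gamma$ and let $N$ be a large integer. Let $\phi:X'\to X$ be the blow-up of $\ell$, with exceptional divisor $E$.

\emph{The family.} The following curves move in dominant families on $X'$, so their general members are free: lines, lines through a given $p_i$, lines meeting $\ell$, and the curves $\Gamma$. Start with a general line $\Lambda$. At distinct general points of $\Lambda$ attach one line meeting $\ell$, one line through each $p_i$, and $N$ curves $\Gamma$. Fix one more general point $x_0\in\Lambda$. For general $x\in X'$, attach also the line through $x_0$ and $x$, and mark the point $x$ on it.

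This defines a rational section of the evaluation map $\overline{\cM}_{0,1}(X')\to X'$. Its values are trees of free curves without automorphisms. They are smooth points of the moduli space, and they deform to irreducible free curves \cite[II.7.6]{Kollar96}. So they lie on a single irreducible component. This component is birational to the universal curve $U$ over an open set $W$ of free curves in a component of $\cM_{0,0}(X')$. Their class $\alpha'$ satisfies $E\cdot\alpha'=1$, so these maps are birational onto their images.

The family is dominant with connected fibers. Indeed, the local ring of our component at the generic point of the section is normal, so it contains the algebraic closure of $\mathbb C(X')$ in $\mathbb C(U)$. This field then embeds over $\mathbb C(X')$ in the residue field, which is $\mathbb C(X')$ itself.

\emph{The codimension and the class.} Regard $W$ as a family on $X$, of class $\alpha$. Its general member is free on $X$ too, so it lies on a unique component of $\cM_{0,0}(X)$, which has the expected dimension. Therefore
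\[
\codim(W)=K_{X'/X}\cdot\alpha'=n-2.
\]
We have $\alpha=N\gamma+\beta$ with $\beta=3l+\sum_il_i$, where $l$ is the class of a line and $l_i$ is the class of a line through $p_i$. The nef classes $l,l_1,\dots,l_m$ form a basis of $N_1(X)_{\mathbb R}$. So $\beta$ and $\alpha$ lie in the interior of $\Nef_1(X)$.

\emph{The jump.} Lemmas \ref{lemm:restrict} and \ref{lemm:foliation}.(2) give $\mu_\gamma^{max}(T_X/\cL)\leq0$. Hence $\mu_\alpha^{max}(T_X/\cL)\leq\mu_\beta^{max}(T_X/\cL)$, which is independent of $N$. On the other hand $\cL\cdot\alpha=2N+\cL\cdot\beta$. So for all large $N$,
\[
\mu^{max}_\alpha(T_X)=\cL\cdot\alpha.
\]
By Lemma \ref{lemm:foliation}.(1), the inclusion of $\cL$ induces a non-zero map $\phi^*\cL\otimes\OO_{X'}(vE)\to\phi^*T_X$. Restricting it to a general member $s$ of $W$ gives
\[
\mu^{max}(s^*T_X)\geq\cL\cdot\alpha+v.
\]
Thus $\mu\geq v$. Since $v$ is arbitrary and $N$ may be taken as large as we like, the theorem follows.
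\end{proof}

\begin{remark}
We do not know whether the bound of Theorem \ref{theo:main}.(1) holds on an arbitrary variety when $\alpha$ is confined to a rational polyhedral subcone of $\Nef_1(X)$ that meets the boundary. Nor do we know whether $\theta(\alpha)$ can be replaced by a smaller positive power of itself in Theorem \ref{theo:main}.(2).
\end{remark}

\end{document}
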